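\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dfa}{\textsc{dfa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}[2]{\xrightarrow{#1\,|\,#2}}

\title[Observation by Counting]{Observation by Counting\\
A Short Proof that Bounded Branching Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An indistinguishability relation given by a synchronous two-tape automaton
can be represented by a Mealy machine exactly if its information tree has
bounded branching. Berwanger and Doyen proved this characterisation, showed
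that it is decidable in exponential time, and constructed a machine of triply
exponential size.

We derive all three statements from one elementary construction, in which the
machine outputs the number of accepting runs of an auxiliary automaton. The
proof is self-contained and lowers the size of the machine to doubly
exponential. A short supplement brings the decision time down to polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A player in an infinite game often knows only part of what has happened so
far. Before strategies can be computed, this partial knowledge needs a finite
description. One option is a Mealy machine that reads the moves and hands the
player one observation per round. Another is a two-tape automaton that
recognises the pairs of histories which the player cannot tell apart. The
second description is more general, but the classical synthesis algorithms are
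designed for the first. So one would like to translate the second into the
first, when this can be done.

Berwanger and Doyen~\cite{BD} found that there is a single obstacle. A machine
with finitely many observations can split an information set into only
boundedly many parts in one round, and every regular relation that respects
such a bound comes from a machine. They also showed that the condition can be
tested in exponential time, and that a machine of triply exponential size, with
doubly exponentially many observations, can be constructed.

Their argument for the bare existence of the machine is short. It takes as the
observation the \emph{rank} of the current information set among those with the
same predecessor. The rest of the theorem takes much more work. The decision
procedure is imported from the theory of automatic structures. Moreover, their
machine for the rank is of fourfold exponential size, so the triply exponential
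bound is reached by a second, considerably longer construction.

Here we show that the rank function suffices for the whole theorem. The point
is that the rank of a history is the \emph{number} of words related to it by
one regular relation. A pattern in the automaton for this relation tells
whether the number is bounded. If it is, we obtain the Mealy machine by running
the subset construction with multiplicities. The proof relies on nothing beyond
products and determinisation of finite automata, and the machine is only doubly
exponential. This is completed in Section~\ref{sec:main}.
Section~\ref{sec:ptime}, which is not needed for the theorem, adds a
polynomial-time test.

\section{Basic Notions}

\subsection{Finite automata}

We fix a finite nonempty alphabet $\Gamma$. A \emph{two-tape} \dfa{} is a
deterministic finite automaton over $\Gamma\times\Gamma$, so it reads pairs of
words of equal length. We write $p\run{\tau}{\sigma}q$ if the pair
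$(\tau,\sigma)$ leads from state~$p$ to state~$q$. To \emph{trim} an automaton
is to delete the states that lie on no accepting run; the transition function
may then become partial.

A \emph{Mealy automaton} is a complete deterministic automaton over $\Gamma$
whose transitions carry outputs from a finite alphabet $\Sigma$. It defines the
function $\Gamma^+\to\Sigma$ that returns the output of the last transition
taken. Such functions are called \emph{regular}. The \emph{size} of an
automaton is its number of transitions.

\subsection{Indistinguishability and observation}

The letters of $\Gamma$ are \emph{moves} and the words are \emph{histories}. An
\emph{indistinguishability relation} is an equivalence $\sim$ on $\Gamma^*$
that relates only histories of equal length and satisfies \emph{perfect
recall}: for moves $c,c'$, if $\tau c\sim\tau'c'$ then $\tau\sim\tau'$. Its
classes $[\tau]$ are the \emph{information sets}. They form the
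\emph{information tree}, where the successors of $U$ are the sets $[\tau c]$
with $\tau\in U$ and $c\in\Gamma$. The tree has \emph{bounded branching} if
there is a common finite bound on the number of successors of its nodes.

We call $\tau c$ and $\tau'c'$ \emph{siblings} if $\tau\sim\tau'$. By perfect
recall, the siblings of $\tau c$ are precisely the members of the successors of
$[\tau]$.

An \emph{observation function} is a map $\beta$ defined on $\Gamma^+$. It
associates to each history the sequence
$\hat\beta(c_1\dots c_\ell)=\beta(c_1)\,\beta(c_1c_2)\dots\beta(c_1\dots c_\ell)$.
We say that $\beta$ \emph{represents}~$\sim$ if $\tau\sim\tau'$ is equivalent
to $\hat\beta(\tau)=\hat\beta(\tau')$. This can be checked on siblings.

\begin{lemma}\label{lem:local}
An observation function $\beta$ represents $\sim$ if, and only if, for all
siblings $\rho,\rho'$ we have $\rho\sim\rho'\iff\beta(\rho)=\beta(\rho')$.
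\end{lemma}

\begin{proof}
If $\beta$ represents $\sim$, the observation sequences of siblings can differ
only in their last symbol, and the condition follows. For the converse, we use
induction on the length. By the induction hypothesis,
$\hat\beta(\tau c)=\hat\beta(\tau'c')$ means that $\tau c$ and $\tau'c'$ are
siblings with the same value of $\beta$. By the condition and perfect recall,
this is equivalent to $\tau c\sim\tau'c'$.
\end{proof}

The model is that of Berwanger and Doyen, and the statements we reprove are
Theorems~4.1, 4.3 and~5.7 in the extended version of~\cite{BD}. For
decidability, they use a result of Kuske and Lohrey~\cite{KL}, which rests on
Weber's theory of finite-valued transducers~\cite{Weber}. For the triply
exponential bound, they refine $\sim$ to a right congruence, and bound the
number of its classes within an information set by the theorems of Ramsey and
Weber. The states of their machine hold matrices indexed by these classes, and
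its outputs are found by solving a system of constraints. Fournier and
Lhote~\cite{FL} give a more compact version of this construction, with explicit
outputs. It still needs the congruence and the matrices, and their decision
procedure also calls on~\cite{Weber}. None of these ingredients is used below.

\section{Observations Can Be Obtained by Counting}\label{sec:main}

From now on, $\sim$ is an indistinguishability relation recognised by a
complete two-tape \dfa{} $\calR$ with $n$ states, hence of size
$m=n|\Gamma|^2$.

\subsection{The rank as a number of witnesses}

We order $\Gamma$ arbitrarily and compare histories of equal length
lexicographically. A \emph{witness} for a nonempty history $\tau$ is a sibling
$\sigma$ of $\tau$ such that
\[
  \sigma=\min\bigl([\sigma]\cup[\tau]\bigr).
\]
Let $\beta(\tau)$ be the number of witnesses for $\tau$. As the next proof
shows, this is the rank function of~\cite{BD}.

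\begin{lemma}\label{lem:rank}
The function $\beta$ represents $\sim$. It is bounded if, and only if, the
information tree has bounded branching.
\end{lemma}

\begin{proof}
List the successors $U_1,\dots,U_d$ of an information set in the order of their
least elements. The witnesses for $\tau\in U_i$ are exactly
$\min U_1,\dots,\min U_i$. Thus $\beta$ has the constant value $i$ on $U_i$.
This gives the second claim and, by Lemma~\ref{lem:local}, the first.
\end{proof}

\begin{example}
Take two moves $a<b$, and a player who learns each move one round late. So
histories are indistinguishable if they differ at most in the last move. The
histories $\rho aa$ and $\rho ab$ have the single witness $\rho aa$, whereas
$\rho ba$ and $\rho bb$ have the two witnesses $\rho aa$ and $\rho ba$. The
count reveals the previous move.
\end{example}

\begin{lemma}\label{lem:witness}
In time $2^{O(m)}$, we can construct a trimmed two-tape \dfa{} $\calA$ with
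$N\le 2n\cdot2^{4n}$ states that accepts $(\tau,\sigma)$ exactly if $\sigma$ is
a witness for $\tau$.
\end{lemma}

\begin{proof}
To recognise siblings, run $\calR$ with one extra bit, initially false, that
tells whether the previous state was accepting. This takes $2n$ states.

A sibling $\sigma$ fails to be a witness exactly if some $\rho<\sigma$
satisfies $\rho\sim\sigma$ or $\rho\sim\tau$. A nondeterministic automaton with
$4n$ states checks this. It chooses one of the two alternatives, guesses $\rho$
letter by letter while running $\calR$, and uses one bit to verify
$\rho<\sigma$. Determinise and complement this automaton, take the product with
the one for siblings, and trim.
\end{proof}

\subsection{Bounding the number of witnesses}

A \emph{fork} in $\calA$ consists of states $p,q$, possibly equal, and words
$y,u,v,w$ of the same length such that
\[
  p\run{y}{u}p,\qquad p\run{y}{v}q,\qquad q\run{y}{w}q,
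  \qquad\text{and}\qquad u\neq v.
\]
The following is a form of the criterion for finite ambiguity of Weber and
Seidl~\cite{WS}; see also Mandel and Simon~\cite{MS}. Sharper bounds on the
ambiguity of automata are known~\cite{WS,KMRW}, but a crude one is enough for
us and has a short proof. The idea of looking at the states of all accepting
runs at a given time also comes from~\cite{WS}.

\begin{proposition}\label{prop:fork}
If $\calA$ has a fork, then $\beta$ is unbounded. Otherwise, $\beta$ is bounded
by $B:=(1+|\Gamma|\,2^N)^N$.
\end{proposition}

\begin{proof}
Suppose there is a fork. As $\calA$ is trimmed, some pair $(x',x)$ leads from
the initial state to $p$, and some pair $(z',z)$ from $q$ to an accepting
state. For every~$k$, the history $x'y^{k+1}z'$ then has the witnesses
\begin{equation}\label{eq:family}
  x\,u^i\,v\,w^{k-i}\,z\qquad(0\le i\le k),
\end{equation}
which are distinct because $u\ne v$. So $\beta$ is unbounded.

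Now suppose there is no fork, and fix a history $\tau=c_1\dots c_\ell$. By a
\emph{run} we mean an accepting run of $\calA$ with $\tau$ on the first tape;
there are $\beta(\tau)$ of them. Let $X_i$ be the set of states that runs
occupy at time $i$, that is, after $i$ letters. Call $i$ \emph{critical} if two
runs are in the same state at time $i$ and read different letters next.

\smallskip
\emph{Step 1: there are at most $2^N$ critical times.}
It suffices to show that $X_j\neq X_i$ whenever $i$ is critical and $j>i$.
Assume $X_i=X_j$, and put $y=c_{i+1}\dots c_j$. Consider the multigraph on
$X_i$ that has an edge labelled $s$ from $p$ to $q$ whenever $p\run{y}{s}q$.
The segments of runs between times $i$ and $j$ provide every vertex with an
incoming and an outgoing edge, and some vertex $r$ with two outgoing edges.

Walking backwards from $r$, we find a vertex $p$ that lies on a cycle and has a
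path to~$r$. Using the two edges out of $r$, extend this path to two different
infinite walks, each of which eventually repeats a cycle forever. One of them
differs from the walk that repeats the cycle at $p$. Cut it after $k$ edges,
for a sufficiently large common multiple $k$ of the cycle lengths, and let $q$
be the vertex reached. We now have three walks of length $k$: a closed one at
$p$, a different one from $p$ to $q$, and a closed one at $q$. As $\calA$ is
deterministic, the first two have different labels. This is a fork with $y^k$
on the first tape, a contradiction.

\smallskip
\emph{Step 2: there are at most $B$ runs.}
The \emph{record} of a run lists, for each state $p$, the last critical time at
which the run is in $p$, together with the letter it reads next on the second
tape. If there is no such time, the entry is blank. By Step~1, there are at
most $B$ records.

Assume that two different runs have the same record. Let $i$ be the first time
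at which they read different letters next. Both are then in the same state $p$,
so $i$ is critical, and their common entry for $p$ names a time $j\ge i$. Since
the entry also names the next letter, we have $j\ne i$. Hence, between times
$i$ and $j$, both runs go from $p$ to $p$, reading different words $u,v$ on the
second tape. This is a fork with $q=p$ and $w=u$, again a contradiction.
\end{proof}

\subsection{The counting automaton}

It remains to let a Mealy automaton do the counting. We use the standard subset
construction with multiplicities. Sakarovitch and de Souza~\cite{SdS} count
runs in a similar way to save an exponential in the decomposition of
finite-valued transducers.

\begin{theorem}\label{thm:main}
Let $\sim$ be an indistinguishability relation given by a two-tape \dfa{} of
size~$m$.
\begin{enumerate}
\item[(i)] Some regular observation function represents $\sim$ if, and only if,
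  the information tree has bounded branching.
\item[(ii)] This condition can be decided in time $2^{O(m)}$.
\item[(iii)] If it holds, we can construct a Mealy automaton for such a
  function whose size and number of output symbols are at most $2^{2^{O(m)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If a function with values in a finite set $\Sigma$ represents $\sim$, then no
information set has more than $|\Sigma|$ successors, by Lemma~\ref{lem:local}.

Conversely, suppose that the branching is bounded. By Lemma~\ref{lem:rank} and
Proposition~\ref{prop:fork}, the function $\beta$ represents $\sim$ and is
bounded by $B$. Let $p_\eps$ be the initial state of $\calA$. For each history
$\tau$, define a vector $h_\tau$, indexed by the states of $\calA$, by
\[
  h_\tau(p):=\#\{\sigma\mid p_\eps\run{\tau}{\sigma}p\}.
\]
Its entries are at most $B$. Indeed, some pair $(z',z)$ leads from $p$ to an
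accepting state, and every $\sigma$ counted in $h_\tau(p)$ gives a different
witness $\sigma z$ for $\tau z'$. Further, for every move $c$,
\[
  h_{\tau c}(q)=\sum_p h_\tau(p)\cdot\#\{d\in\Gamma\mid p\run{c}{d}q\}
  \qquad\text{and}\qquad
  \beta(\tau c)=\sum_{q\text{ accepting}}h_{\tau c}(q).
\]
So $h_{\tau c}$ and $\beta(\tau c)$ can be computed from $h_\tau$ and $c$. The
vectors $h_\tau$ are therefore the states of a Mealy automaton for $\beta$,
which we construct by exploring from the initial state~$h_\eps$. It has at most
$B$ output symbols and at most $(B+1)^N$ states. Its size is thus at most
$(2|\Gamma|)^{O(N^3)}\le2^{2^{O(m)}}$. This proves (i) and (iii).

For (ii), Lemma~\ref{lem:rank} and Proposition~\ref{prop:fork} show that the
branching is bounded exactly if $\calA$ has no fork. For each pair of states
$p,q$, start three copies of $\calA$ in $(p,p,q)$ with a common first tape, and
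set a bit once the first two copies read different letters. There is a fork at
$p,q$ exactly if $(p,q,q)$ is reachable with the bit set. This test takes time
polynomial in $N$ and $|\Gamma|$.
\end{proof}

\section{Improving the Decision Procedure}\label{sec:ptime}

To decide the condition, we need not build $\calA$. It is enough to know the
shape~\eqref{eq:family} of the histories that a fork produces, and to look for
that shape in a small automaton. We borrow this strategy, and the use of a
pattern with three loops, from the recognisability test of Bergstr\"a{\ss}er
and Ganardi~\cite{BG}.

Let $\calD$ be a two-tape \dfa{} that accepts the pairs of distinguishable
siblings. We can take the $2n$-state automaton for siblings from
Lemma~\ref{lem:witness}, and require for acceptance that the current state of
$\calR$ is also rejecting. Let $s_\eps$ be its initial state.

\begin{lemma}\label{lem:pattern}
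The branching of the information tree is unbounded if, and only if, there are
words $x,z$, words $u,v,w$ of equal length, and an accepting run of $\calD$ of
the form
\[
  s_\eps\run{x}{x}s_1\run{u}{u}s_1\run{v}{u}s_2\run{w}{u}s_2
  \run{w}{v}s_3\run{w}{w}s_3\run{z}{z}s_4.
\]
\end{lemma}

\begin{proof}
Given such a run, consider the words~\eqref{eq:family} for any $k$. Those with
indices $i<j$ form the pair
\[
  (x,x)\,(u,u)^i\,(v,u)\,(w,u)^{j-i-1}\,(w,v)\,(w,w)^{k-j}\,(z,z),
\]
which $\calD$ accepts. So some information set has at least $k+1$ successors.

Conversely, if the branching is unbounded, then $\calA$ has a fork. For
each~$k$, the resulting words~\eqref{eq:family} are distinct witnesses for one
history. They are therefore siblings and, each being least in its information
set, pairwise distinguishable. Choose $e\ge1$ such that $g^{2e}=g^e$ for every
map $g$ from the states of $\calD$ to themselves, and put
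\[
  \bar x=xu^e,\qquad \bar u=u^{2e},\qquad
  \bar v=vw^{2e-1},\qquad \bar w=w^{2e}.
\]
The words $\bar x\bar v\bar wz$ and $\bar x\bar u\bar vz$ occur
in~\eqref{eq:family} for $k=5e-1$, with indices $e$ and $3e$. Hence $\calD$
accepts $(\bar x,\bar x)(\bar v,\bar u)(\bar w,\bar v)(z,z)$. Let
$s_1,s_2,s_3$ be the states reached after the first three factors. These
factors end in $(u,u)^e$, $(w,u)^e$ and $(w,w)^e$, respectively. By the choice
of $e$, the three states have loops labelled $(\bar u,\bar u)$,
$(\bar w,\bar u)$ and $(\bar w,\bar w)$, as required.
\end{proof}

\begin{theorem}
The condition of Theorem~\ref{thm:main} can be decided in time polynomial
in~$m$.
\end{theorem}

\begin{proof}
Try all triples $s_1,s_2,s_3$. The existence of $x$ and of $z$ amounts to
reachability in $\calD$ along letters $(c,c)$. Suitable words $u,v,w$ exist
exactly if $(s_1,s_2,s_2,s_3,s_3)$ is reachable from $(s_1,s_1,s_2,s_2,s_3)$ in
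the product of five copies of $\calD$ that read, on input
$(a,b,c)\in\Gamma^3$, the letters $(a,a)$, $(b,a)$, $(c,a)$, $(c,b)$ and
$(c,c)$.
\end{proof}

\section{Conclusion}

Once the rank of a history is read as a number of witnesses, a single automaton
yields the characterisation, the decision procedure and the size bound. The
saving over the rank construction in~\cite{BD} has a simple cause. To test
whether the rank is at least $k$, that construction guesses $k$ representatives
together and then determinises, where $k$ is only known to be at most doubly
exponential. The counting automaton merely stores how many candidates are in
each state.

The exact cost of the translation is not settled here. An exponential blowup is
unavoidable~\cite[Example~5.1]{BD}, whereas our construction spends two
exponentials, one to recognise witnesses and one to count them. For the
decision problem, Section~\ref{sec:ptime} avoids the first of these. Can it be
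avoided in the construction as well?

\end{document}
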